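\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CW}{\mathsf{CW}}
\newcommand{\TD}{\mathsf{TD}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\HomInd}{\textnormal{\textsc{HomInd}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\dec}{dec}

\title{On the Complexity of Homomorphism Indistinguishability\\ over Bounded Clique-Width and Tree Depth}
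\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dense Weisfeiler-Leman algorithm of Curticapean, Neuen, Nikabadi, Seppelt and Young (2026) decides in exponential time whether two graphs are homomorphism indistinguishable over the graphs of clique-width at most $k$. They rule out polynomial time for $k=2$, assuming $\mathsf{FPT}\neq\mathsf{W[1]}$, and obtain no lower bound for larger $k$.

We determine the complexity for every $k$. The problem is $\PSPACE$-complete for $k=2$, that is, for cographs, and $\EXP$-complete for every $k\geq3$. It is also $\EXP$-complete for chordal graphs. The same reduction shows that equivalence in counting logic of a given quantifier rank is $\PSPACE$-complete, and that the least Weisfeiler-Leman dimension separating two $n$-vertex graphs is $\EXP$-hard to approximate within a factor $n^{\varepsilon}$. The proof transfers the guards of Scheidt (2024) and Scheidt and Schweikardt (2023) from hypergraphs to dense graphs, and combines them with a new gap theorem for systems of parity equations.
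\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-dimensional Weisfeiler-Leman algorithm compares two graphs by refining a colouring of their $k$-tuples of vertices. Homomorphism counts describe exactly what it can see. Call two graphs \emph{homomorphism indistinguishable} over a class $\cC$ if every member of $\cC$ has equally many homomorphisms into both. Dvo\v{r}\'ak~\cite{Dvorak} and Dell, Grohe and Rattan~\cite{DGR} proved that the algorithm fails to separate two graphs if, and only if, they are homomorphism indistinguishable over the graphs of tree width at most $k$. In the same way, tree depth at most $k$ corresponds to first-order logic with counting and quantifier rank at most $k$~\cite{Grohe20}, planar graphs correspond to quantum isomorphism~\cite{MR}, and the class of all graphs corresponds to isomorphism~\cite{Lovasz}.

Every class $\cC$ thus comes with a decision problem $\HomInd(\cC)$, whose systematic study goes back to B\"oker, Chen, Grohe and Rattan~\cite{BCGR}. The problem is $\mathsf{P}$-complete for a fixed bound on the tree width~\cite{Grohe99} and undecidable for planar graphs~\cite{MR}. If the bound on the tree width belongs to the input, it is $\mathsf{coNP}$-hard~\cite{LRS,Seppelt}, and a recent preprint shows that it is $\EXP$-complete~\cite{OpenAI}. We know of no such classification for tree depth. For first-order logic without counting, equivalence of finite structures up to a given quantifier rank is $\PSPACE$-complete by a theorem of Pezzoli~\cite{Pezzoli}.

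Much less is known about dense classes. For the complete graphs the problem is $\mathsf{C_{=}P}$-complete~\cite{BCGR}. Curticapean, Neuen, Nikabadi, Seppelt and Young~\cite{Dense} recently introduced a \emph{dense} Weisfeiler-Leman algorithm, which colours $k$-tuples of vertex \emph{sets}. It decides $\HomInd(\CW_k)$ in time $4^{kn}\operatorname{poly}(n,k)$, where $\CW_k$ is the class of graphs of clique-width at most $k$. They also construct a class of vertex-coloured graphs of bounded linear clique-width for which the problem is $\PSPACE$-hard. For $\CW_2$ they exclude polynomial time unless $\mathsf{FPT}=\mathsf{W[1]}$, and they point out that their reduction does not carry over directly to any other $k$. Indeed, the complexity of $\HomInd(\cC)$ is not monotone in $\cC$. This leaves open whether the exponential running time is necessary and, for $k\geq3$, even whether polynomial time is possible.

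Our approach to this question comes from hypergraphs. Scheidt~\cite{Scheidt}, building on work with Schweikardt~\cite{SS}, constructs hypergraphs inductively from pieces with arbitrarily many labelled vertices. The labelled vertices have to be covered by a few hyperedges, called \emph{guards}, and only the guards are paid for. A colour class in a clique-width expression behaves like such a guard: it costs one unit, however many vertices it holds. We build target graphs in which a guard can pass on $K$ variables and no more, for a number $K$ of our choice. On these targets, constant clique-width has the power of tree width $\Theta(K)$. Elimination forests with a node for every hyperedge, as in Scheidt's strict hypertree depth, turn into cographs.

\subparagraph*{Contributions}
Our main result is that $\HomInd(\CW_k)$ is $\PSPACE$-complete for $k=2$ and $\EXP$-complete for every $k\geq3$, and that the problem for chordal graphs is $\EXP$-complete (Theorem~\ref{thm:main}). In particular, for $k\geq3$ no polynomial-time algorithm can replace the dense Weisfeiler-Leman algorithm, without any complexity assumption. All graphs involved are simple and uncoloured.

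Since $k$ guards hold $kK$ variables, hardness of the exact Weisfeiler-Leman dimension does not suffice for our argument, and we need a gap. We prove that it is $\EXP$-hard to tell whether two graphs are distinguished by some graph of tree width at most $K$ or by none of tree width at most $n^\varepsilon K$. Thus the hardness established in~\cite{OpenAI} persists, on general graphs, under polynomial-factor approximation. If tree depth replaces tree width in the first alternative, we obtain $\PSPACE$-hardness. Consequently, the equivalence characterised by Grohe~\cite{Grohe20} is $\PSPACE$-complete when $k$ is part of the input (Theorem~\ref{thm:sparse}).

The gap comes from a theorem on the Gaussian width~\cite{BI} of parity systems (Theorem~\ref{thm:gap}). Several of its ingredients have precedents. Our gates play the role of the one-way switches in~\cite{Grohe99}. Encoding many variables as parities of few is the hardness condensation of Razborov~\cite{Razborov} and of Berkholz and Nordstr\"om~\cite{BN}; see also the compressed graphs of Grohe, Lichter, Neuen and Schweitzer~\cite{GLNS}. The new step compresses exponentially many \emph{equations} into polynomially many while retaining a polynomial gap. It rests on a decoding lemma whose proof starts with Sudan's interpolation argument~\cite{Sudan}.

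\subparagraph*{Organisation}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:guards} translates between refutations of parity systems and distinguishing graphs. Section~\ref{sec:gap} proves the gap theorem, and Section~\ref{sec:upper} gives the upper bounds. We derive the main results in Section~\ref{sec:main} and list some remaining questions in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

We let $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. Two partial functions are \emph{compatible} if they agree wherever both are defined. Subsets of a fixed set are treated as vectors over $\FF_2$, so $+$ denotes symmetric difference. Hardness refers to polynomial-time many-one reductions.

\subparagraph*{Graphs and Widths}
Graphs are finite, simple and undirected. A graph $F$ \emph{distinguishes} $G$ and $H$ if $\hom(F,G)\neq\hom(F,H)$. We write $G\equiv_\cC H$ if no $F\in\cC$ does so. The problem $\HomInd(\cC)$ asks whether $G\equiv_\cC H$ for given $G$ and $H$.

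A \emph{$k$-expression} builds a graph with vertex colours from $[k]$ out of single vertices. It may form disjoint unions, insert all edges between two different colours, and change one colour into another. It is \emph{linear} if one side of each union is a single vertex. The graphs obtained by (linear) $k$-expressions, with the colours forgotten, have \emph{(linear) clique-width} at most $k$. The class $\CW_1$ consists of the edgeless graphs. The class $\CW_2$ consists of the \emph{cographs}, which are generated from single vertices by disjoint unions and complete joins~\cite{CO}.

A graph is \emph{chordal} if it has a tree decomposition whose bags are cliques. A \emph{thick tree} arises from a tree by replacing every node with a non-empty clique and every edge with a complete join. Thick trees are chordal and lie in $\CW_3$. For the latter, work bottom-up, using one colour for the current clique, one for the cliques of its children and one for everything else.

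An \emph{elimination forest} for $F$ is a rooted forest on $V(F)$ in which the ends of each edge of $F$ are comparable. Roots have level $1$, and the height is the largest level. The \emph{tree depth} of $F$ is the least height of such a forest, and $\TD_k$ is the class of graphs of tree depth at most $k$. The \emph{closure} of a rooted forest joins all pairs of distinct comparable nodes. Closures are called \emph{trivially perfect} graphs, and they are cographs. A graph with a tree decomposition that has $N$ nodes and bags of size at most $b$ has tree depth at most $b(\log N+1)$: place the bag of a centroid on a chain and recurse.

\subparagraph*{Parity Systems}
An \emph{equation} has the form $\sum_{x\in S}x=b$ over $\FF_2$, and its \emph{width} is $|S|$. A \emph{system} $\cS$ is a finite indexed family of equations, called \emph{axioms}. A \emph{derivation} is a rooted binary tree with an equation at each node. Each leaf carries an axiom or $0=0$, and each inner node carries the sum of the equations at its two children. The \emph{width} of a derivation is the largest width of its equations, and its \emph{size} is its number of leaves. A \emph{refutation} is a derivation with $0=1$ at the root. An equation is \emph{$w$-derivable} if it is at the root of a derivation of width at most $w$.

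The \emph{trace} of a node is the set of axioms that occur an odd number of times at the leaves below it. The equation at a node is the sum of its trace, and the trace of an inner node is the sum of the traces of its children. Adding equations one at a time gives the following.

\begin{observation}\label{obs:sum}
A sum of $w$-derivable equations whose widths add up to at most $w$ is $w$-derivable.
\end{observation}

\subsection{Queue Programs}

We reduce from alternating machines whose memory is a queue of fixed length. The content of the queue is written as a polynomial. For a finite field $\FF$ of characteristic $2$, let $P_e$ be the set of polynomials in $\FF[X]$ of degree at most $e$.

\begin{definition}
A \emph{program} $\Pi$ consists of a finite set $Q$ of states, a number $d\geq1$, a finite set $R$ of \emph{rules}
\[
(s,b)\leftarrow(s_1,b_1),\dots,(s_t,b_t)\qquad(0\leq t\leq2,\ \ s,s_i\in Q,\ \ b,b_i\in\FF_2),
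\]
and a \emph{start configuration} $(s_0,p_0)$, where $s_0\in Q$ and $p_0\in\FF_2[X]$ has degree at most $d+1$. We let $|\Pi|=|Q|+|R|+d$.

A \emph{configuration} over $\FF$ is an element of $Q\times P_{d+1}$. The \emph{instance} of the above rule at $u\in P_d$ has the \emph{conclusion} $(s,b+Xu)$ and the \emph{premises} $(s_i,u+b_iX^{d+1})$ for $i\in[t]$. An \emph{accepting tree} is a finite rooted tree of configurations in which each node and its children are the conclusion and the premises of an instance. A configuration is \emph{accepting} if it is the root of such a tree. The program \emph{accepts (in height $h$)} if $(s_0,p_0)$ is the root of an accepting tree (of height at most $h$). A program that does not accept \emph{rejects}.
\end{definition}

If the conclusion of an instance has coefficients in $\FF_2$, then so do its premises. Hence acceptance does not depend on $\FF$.

\begin{lemma}\label{lem:programs}
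It is $\EXP$-hard to decide whether a program accepts. It is $\PSPACE$-hard to distinguish programs $\Pi$ that accept in height $|\Pi|$ from programs that reject.
\end{lemma}
\begin{proof}
Alternating polynomial space equals $\EXP$, and alternating polynomial time equals $\PSPACE$~\cite{CKS}. Take an alternating machine with binary branching that works on $d+2$ binary cells, where $d$ is polynomial in the input length. The queue holds a cyclic shift of the tape. The state of the program records the state of the machine, the head position and the index of the front cell. If the front cell is not the scanned one, a rule moves it to the back. Otherwise, the rules carry out a step of the machine and append the written bit. An existential step gives one rule per choice, a universal step gives one rule with two premises, and an accepting state gives a rule without premises. One machine step takes at most $d+2$ rule applications. For a polynomial-time machine, we add unused states until $|\Pi|$ exceeds the resulting bound on the height.
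\end{proof}

\section{Guards in Dense Graphs}\label{sec:guards}

Throughout this section $r\geq1$ is a constant, $\cS$ is a system with variable set $V$ whose axioms have width at most $r$, and $K$ is a positive integer.

\begin{theorem}\label{thm:guards}
In time polynomial in $K$ and the size of $\cS$, one can compute graphs $G_0,G_1$ with the following properties.
\begin{enumerate}
\item Suppose that $F$ distinguishes $G_0$ and $G_1$. Then $\cS$ has a refutation of width at most $kK$ if $F\in\CW_k$, at most $K$ if $F$ is chordal, and at most $r(t+1)$ if $F$ has tree width at most~$t$.
\item Suppose that $\cS$ has a refutation of size $s$ and width at most $w$, where $w\geq1$.
\begin{enumerate}
\item If $K\geq4w+2$, then a thick tree of tree width at most $K$ distinguishes $G_0$ and $G_1$.
\item If $K\geq2w(\log s+2)+1$, then a trivially perfect graph in $\TD_K$ distinguishes $G_0$ and $G_1$, and so does a graph of linear clique-width at most $3$.
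\end{enumerate}
\end{enumerate}
\end{theorem}

The graphs are a variant of the construction of Cai, F\"urer and Immerman~\cite{CFI}. The difference is that a vertex can refer to a variable only through one of $K$ labels.

\begin{definition}
A \emph{tile} is a triple $(c,\lambda,E)$. Here $c\in[K]$ is a \emph{tag}, $\lambda\colon[K]\rightharpoonup V$ is an injective partial function with $|\dom(\lambda)|\leq r$, called the \emph{labelling}, and $E$ is either $0=0$ or an axiom whose variables lie in $\img(\lambda)$. The graph $B$ has the tiles as vertices. Two tiles are adjacent if their tags differ and their labellings are compatible.

The vertices of $G_1$ are the pairs of a tile $(c,\lambda,E)$ and an assignment $a\colon\dom(\lambda)\to\FF_2$ such that $a\circ\lambda^{-1}$ satisfies $E$. Two vertices are adjacent if their tiles are adjacent and their assignments are compatible. The graph $G_0$ is defined in the same way, except that $a\circ\lambda^{-1}$ has to satisfy $E$ with its right-hand side set to $0$.
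\end{definition}

As $r$ is constant, these graphs can be computed in polynomial time. Both project homomorphically to $B$. A \emph{lift} of a homomorphism $\varphi\colon F\to B$ to $G_b$ is a homomorphism $F\to G_b$ that projects to $\varphi$. Write $\varphi(v)=(c_v,\lambda_v,E_v)$. The lifts to $G_1$ are the solutions of a linear system $L(\varphi)$ with unknowns $a_{v,i}$ for $v\in V(F)$ and $i\in\dom(\lambda_v)$. For each vertex $v$, this system contains $E_v$, written in the unknowns $a_{v,i}$. For each edge $vv'$ and each $i\in\dom(\lambda_v)\cap\dom(\lambda_{v'})$, it contains $a_{v,i}+a_{v',i}=0$. We call the latter equation a \emph{link} with label $i$, and say that it \emph{carries} the variable $\lambda_v(i)=\lambda_{v'}(i)$.

The lifts to $G_0$ are the solutions of the homogeneous version of $L(\varphi)$. So $\varphi$ has at least one lift to $G_0$, and it has either equally many or no lifts to $G_1$. Summing over $\varphi$ gives the following criterion, as in Roberson's work~\cite{Roberson}.

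\begin{observation}\label{obs:lift}
A graph $F$ distinguishes $G_0$ and $G_1$ if, and only if, some homomorphism $F\to B$ has no lift to $G_1$.
\end{observation}

\begin{example}
Let $K=3$ and let $\cS$ consist of $x+y=0$, $y+z=0$ and $x+z=1$. Give the three axioms different tags and the appropriate restrictions of $\{1\mapsto x,\,2\mapsto y,\,3\mapsto z\}$. The resulting tiles form a triangle in $B$ that has no lift to $G_1$. Hence $G_0$ has more triangles than $G_1$.
\end{example}

Cliques and complete bipartite subgraphs of $F$ are our guards. The next lemma bounds what a single guard can hold.

\begin{lemma}\label{lem:guard}
Let $\varphi\colon F\to B$ be a homomorphism.
\begin{enumerate}
\item If every vertex of $A\subseteq V(F)$ is adjacent to every vertex of $A'\subseteq V(F)$, then the links between $A$ and $A'$ carry at most $K$ different variables.
\item If $A$ is a clique of $F$, then the links with an end in $A$ carry at most $K$ different variables.
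\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, take two links with the same label $i$ on edges $uu'$ and $vv'$, where $u,v\in A$ and $u',v'\in A'$. Since $uv'$ is an edge, $\lambda_u(i)=\lambda_{v'}(i)$. Thus the label determines the variable. For the second statement, the labellings of the vertices in $A$ are pairwise compatible, so their union is a partial function on $[K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guards}, part 1]
Choose $\varphi\colon F\to B$ without a lift to $G_1$. Then some equations of $L(\varphi)$ add up to $0=1$. Let these be the equations of the vertices in a set $N$, together with a set of \emph{selected} links. For $A\subseteq V(F)$ let
\[
E_A=\sum_{v\in A\cap N}E_v,
\]
which is an equation over $V$. Then $E_{\{v\}}$ is an axiom or $0=0$, and $E_{A\cup A'}=E_A+E_{A'}$ for disjoint $A$ and $A'$.

Every unknown $a_{v,i}$ cancels in the chosen sum. Hence the number of selected links at $v$ with label $i$ is odd if, and only if, $v\in N$ and $\lambda_v(i)$ occurs in $E_v$. It follows that the left-hand side of $E_A$ is the sum of the variables carried by the selected links with exactly one end in $A$. In particular, $E_{V(F)}$ is $0=1$. It remains to assemble $V(F)$ from singletons by disjoint unions such that, for each set on the way, the links leaving it carry few variables.

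\smallskip\noindent\emph{Case 1: $F\in\CW_k$.}
Use the vertex sets $A$ of the subexpressions of a $k$-expression. Vertices with the same colour in the subexpression have the same neighbours outside $A$. So the edges leaving $A$ are covered by $k$ complete bipartite subgraphs. By Lemma~\ref{lem:guard}, the width of $E_A$ is at most $kK$.

\smallskip\noindent\emph{Case 2: $F$ is chordal or has tree width at most $t$.}
Root a tree decomposition that witnesses this, and assign each vertex to the topmost node whose bag contains it. Let $A_z$ be the set of vertices assigned to the subtree at $z$. It is the disjoint union of the sets $A_{z'}$ for the children $z'$ of $z$ and of some singletons from the bag at $z$. We add these parts one at a time. If $A$ is any union of parts, then each edge leaving $A$ has an end in the bag at $z$. Indeed, a neighbour of $A_{z'}$ outside $A_{z'}$ occurs both in the subtree at $z'$ and outside it, hence at $z$. So $E_A$ has width at most $K$ if the bag is a clique, by Lemma~\ref{lem:guard}, and at most $r(t+1)$ if the bag has at most $t+1$ vertices.
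\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guards}, part 2]
Let $T$ be the refutation. For a node $z$ let $V_z$ be the set of variables that occur at $z$ or at one of its children. Then $|V_z|\leq2w$. We use the following fact.
\begin{quote}
$(*)$ There are no assignments $\alpha_z\colon V_z\to\FF_2$, one for each node, such that adjacent nodes have compatible assignments and the assignment of each leaf satisfies its equation.
\end{quote}
Otherwise, by induction from the leaves, every $\alpha_z$ would satisfy the equation at $z$, which is impossible at the root. In each case below we give a homomorphism to $B$ whose lifts to $G_1$ would contradict $(*)$. This suffices by Observation~\ref{obs:lift}.

\smallskip\noindent\emph{Thick trees.}
Choose injections $\iota_z\colon V_z\to[4w]$ from the root downwards. If $z$ has the parent $p$, let $\iota_z$ agree with $\iota_p$ on $V_z\cap V_p$ and avoid $\img(\iota_p)$ on $V_z\setminus V_p$. Let $F$ be the thick tree over $T$ in which the clique of $z$ consists of the vertices $(z,x)$ for $x\in V_z$ and one more vertex $(z,*)$. Its tree width is at most $4w+1$.

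The tile of $(z,x)$ has the labelling $\{\iota_z(x)\mapsto x\}$ and the equation $0=0$. If $z$ is a leaf, the tile of $(z,*)$ has the labelling $\iota_z^{-1}$ and the equation at $z$. Otherwise it has the empty labelling and the equation $0=0$. Within a clique we use distinct tags. They come from $[2w+1]$ on odd levels and from $[4w+2]\setminus[2w+1]$ on even levels. This defines a homomorphism $F\to B$. Given a lift, let $\alpha_z(x)$ be the bit assigned to $(z,x)$. These assignments contradict $(*)$.

\smallskip\noindent\emph{Trivially perfect graphs.}
For every variable $x$ and every connected component of $T[\{z:x\in V_z\}]$, create a \emph{copy} of $x$ that is present at the nodes of this component. Join two copies if they are present at a common node. The tree $T$ gives a tree decomposition of this graph with fewer than $2s$ nodes and bags of size at most $2w$. So the graph has an elimination forest of height at most $K-1$.

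The copies present at a leaf $z$ of $T$ form a hyperedge, whose members are pairwise comparable in the forest. As in the passage from hypertree depth to strict hypertree depth in~\cite{Scheidt}, we give each hyperedge its own node $e_z$. It becomes a child of the deepest copy in the hyperedge, or a new root if the hyperedge is empty. The new forest has height at most $K$. Let $F$ be its closure.

The tag of a node is its level. A copy of $x$ on level $i$ receives the labelling $\{i\mapsto x\}$ and the equation $0=0$. The node $e_z$ receives the union of the labellings of the copies present at $z$, and the equation at $z$. The labellings along a path from a root to a leaf are pairwise compatible, so this is a homomorphism $\varphi\colon F\to B$. Given a lift, let $\alpha_z(x)$ be the bit assigned to the copy of $x$ present at $z$. Again this contradicts $(*)$.

\smallskip\noindent\emph{Linear clique-width $3$.}
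Let $Z_1,Z_2,\dots$ be the node sets of the root-to-leaf paths of the same forest in depth-first order. Consider the sequence
\[
Z_1,\ Z_1,\ Z_1\cap Z_2,\ Z_2,\ Z_2,\ Z_2\cap Z_3,\ Z_3,\ Z_3,\ \dots
\]
Each node occurs in an interval of this sequence. Let $F'$ have a vertex $(j,v)$ for every node $v$ in the $j$-th set, and join $(j,v)$ to $(j',v')$ whenever $|j-j'|=1$. A linear $3$-expression builds $F'$, with one colour for the current position, one for the previous position and one for the rest. Map $(j,v)$ to $\varphi(v)$, with the tag replaced by $1$ or $2$ according to the parity of $j$. Two consecutive sets lie on a common path, so this is a homomorphism to $B$. A lift gives the same assignment to all $(j,v)$ with the same $v$. As each $Z_i$ is listed twice, it gives compatible assignments to comparable nodes. It would therefore yield a lift of $\varphi$, which does not exist.
\end{proof}

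\section{A Gap Theorem for Parity Systems}\label{sec:gap}

This section provides the systems to which we apply Theorem~\ref{thm:guards}.

\begin{theorem}\label{thm:gap}
There are constants $r,c$ such that, given a program $\Pi$ and an integer $C\geq2$, one can compute in time $(|\Pi|C)^c$ a system $\cS$ with axioms of width at most $r$ and a positive integer $w\leq(|\Pi|C)^c$ with the following properties.
\begin{enumerate}
\item If $\Pi$ accepts in height $h$, then $\cS$ has a refutation of width at most $w$ and size at most $(|\Pi|C)^{ch}$.
\item If $\Pi$ rejects, then $\cS$ has no refutation of width at most $Cw$.
\end{enumerate}
\end{theorem}

We first construct an exponentially large system with a short description (Lemma~\ref{lem:scheme}). Then we compress it to polynomial size (Lemma~\ref{lem:compress}), and finally we shorten its axioms (Lemma~\ref{lem:short}).

\subsection{From Programs to Schemes}

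\begin{definition}
A \emph{scheme} of degree $d$ consists of finitely many \emph{variable types} $\tau$, finitely many \emph{equation types} $\sigma$, and a \emph{goal} $(\tau_0,p_0)$. Each equation type has a list of at most four \emph{slots} $(\tau,a,b)$, where $a\in\{1,X\}$. The polynomials $b$ and $p_0$ lie in $\FF_2[X]$ and have degree at most $d+1$.

The \emph{expansion} of the scheme over $\FF$ is a system with $\FF_2$-valued variables $Y_{\tau,p}$ for $p\in P_{d+1}$. It consists of the \emph{goal axiom} $Y_{\tau_0,p_0}=1$ and, for each $\sigma$ and each $u\in P_d$, the axiom
\[
E_{\sigma,u}\colon\qquad\sum_{(\tau,a,b)\text{ slot of }\sigma}Y_{\tau,\,au+b}=0 .
\]
\end{definition}

\begin{lemma}\label{lem:scheme}
Given a program $\Pi$ and an integer $C\geq1$, one can compute in time polynomial in $|\Pi|$ and $C$ a scheme of degree $d$ whose expansion over any finite field of characteristic $2$ has the following properties. If $\Pi$ accepts in height $h$, it has a refutation of width at most $4$ and size $(2C)^{O(h)}$. If $\Pi$ rejects, it has no refutation of width at most $C$.
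\end{lemma}

The idea is to give each configuration many \emph{signals}. A gate always implies that a signal of its conclusion is zero, but a narrow derivation of this fact requires the signals of its premises to be known.

\begin{proof}
Let $n=12C$ and $N=n(n-1)$. List the ordered pairs of distinct elements of $[n]$ lexicographically as $(v_1,v_1'),\dots,(v_N,v_N')$, and let $e_l=\{v_l,v_l'\}$. Every member of the set $\mathcal D$ of two-element subsets of $[n]$ occurs exactly twice among the $e_l$.

Take the least prime $\pi\geq2|\Pi||\mathcal D|$, identify $\mathcal D$ with a subset of $\mathbb Z_\pi$, and let $J=\mathcal D\times\mathbb Z_\pi$. A \emph{line} is a map $\mathcal D\to J$ of the form $e\mapsto(e,xe+y)$ with $x,y\in\mathbb Z_\pi$. Lines are injective, and the images of two different lines share at most one point. As there are $\pi^2\geq2|R||J|$ lines, we can choose pairwise different lines $\ell_{\rho,i,j}$ for $\rho\in R$, $i\in[2]$ and $j\in J$.

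The variable types are the elements of $Q\times J$ and of $R\times J\times[N-1]$. For a configuration $\xi=(s,p)$ and $j\in J$, we call $Y_{(s,j),p}$ a \emph{signal} of $\xi$ and denote it by $\langle\xi,j\rangle$. Let $\rho\in R$, $j\in J$ and $u\in P_d$. Suppose that the instance of $\rho$ at $u$ has the conclusion $\xi$ and the premises $\xi_1,\dots,\xi_t$. The \emph{gate} $(\rho,j,u)$ consists of the $N$ axioms
\[
Z_{l-1}+Z_l+\sum_{i\in[t]}\langle\xi_i,\ell_{\rho,i,j}(e_l)\rangle=0\qquad(l\in[N]).
\]
Here $Z_0=0$, the variables $Z_l=Y_{(\rho,j,l),u}$ for $l\in[N-1]$ are \emph{private} to the gate, and $Z_N=\langle\xi,j\rangle$ is its \emph{output}. The terms with index $i$ form its $i$-th \emph{input}. For fixed $\rho,j,l$, these axioms are the expansion of one equation type. The goal axiom says that one fixed signal of the start configuration equals $1$. Note that the sum of all axioms of a gate is $Z_N=0$.

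\smallskip\noindent\emph{Case 1: $\Pi$ accepts in height $h$.}
We show by induction that, if $\xi$ is the root of an accepting tree of height at most $h$, then each equation $\langle\xi,j\rangle=0$ has a derivation of width at most $4$ and size at most $(3N)^h$. Use the gate with this output that belongs to the instance at the root. To pass from $Z_{l-1}=0$ to $Z_l=0$, add its $l$-th axiom and then the at most two equations for its input signals, which the induction hypothesis provides. Finally, adding the goal axiom gives a refutation.

\smallskip\noindent\emph{Case 2: $\Pi$ rejects.}
Suppose that there is a refutation of width at most $C$. Call a gate \emph{blocked} if one of its premises is not accepting. Given a trace $U$, call a set of axioms \emph{full} if it is contained in $U$, and \emph{split} if it meets $U$ but is not full. A split gate leaves a private variable in the sum of $U$, so at most $C$ gates are split.

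We claim that every trace contains at most $N/4$ axioms of each blocked gate. This holds at the leaves. Let $U$ be the trace of an inner node whose children satisfy the claim. Then $U$ contains at most $N/2$ axioms of each blocked gate. Hence a full gate is not blocked, and its sum contains only a signal of an accepting configuration.

Assume that $U$ contains more than $N/4$ axioms of a gate $\gamma=(\rho,j,u)$ whose $i$-th premise $\xi_i$ is not accepting. Divide the axioms of $\gamma$ into $n$ \emph{runs} of $n-1$ consecutive axioms according to the value of $v_l$. Each split run leaves its own private variable, so at most $C$ runs are split. Thus at least $n/4-C=2C$ runs are full, and at least $n/2-C=5C$ runs are disjoint from $U$. This gives at least $10C^2$ sets $e\in\mathcal D$ for which exactly one of the two axioms of $\gamma$ with $e_l=e$ lies in $U$. The $i$-th input of $\gamma$ therefore contributes at least $10C^2$ different signals of $\xi_i$ to the sum of $U$.

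We bound how many of them can be cancelled. Full gates cancel none. The goal axiom and the output of each split gate cancel at most one each. Any other input that consists of signals of $\xi_i$ uses a line different from $\ell_{\rho,i,j}$, since $\rho$, $i$ and $\xi_i$ determine $u$. So each other input of a split gate cancels at most one. In total, at most $3C$ signals are cancelled, and at least $10C^2-3C>C$ remain. This contradiction proves the claim.

At the root no gate is split, and the trace contains the goal axiom. The variable of this axiom must be cancelled by the output of a full gate. By the claim this gate is not blocked, so the start configuration is accepting, a contradiction.
\end{proof}

\subsection{Decoding Sets of Points}\label{sec:decode}

We are going to represent a polynomial by its graph in the plane over $\FF$. For this we need a linear code that contains these graphs and whose words of small weight can be read as short lists of polynomials. Fix integers $d,m\geq1$. Let $D=4m(d+3)^2$ and $\eta=D(d+3)$, and let $q$ be the least power of two with $q\geq2D(d+3)^2$. Then $q=O(md^4)$ and
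\begin{equation}\label{eq:parameters}
mq<D^2,\qquad q-1\geq(\eta+1)(d+3)\geq4\eta+4 .
\end{equation}
Let $\FF$ be the field with $q$ elements and let $\Gamma=\FF^*\times\FF$. Let $\Lambda$ be the $\FF$-span of the Laurent monomials $X^{-1},1,X,\dots,X^{d+1}$. For $\alpha\in\Lambda$ let $\overline\alpha=\{(x,\alpha(x)):x\in\FF^*\}$. A set $\kappa\subseteq\Gamma$ is \emph{light} if $|\kappa|\leq mq$. For $\kappa\subseteq\Gamma$ and $\Phi\in\FF[X,Y]$ define the function
\[
\kappa[\Phi]\colon\FF^*\to\FF,\qquad x\mapsto\sum_{y\,:\,(x,y)\in\kappa}\Phi(x,y).
\]

\begin{definition}
For $e\in\{d,d+1\}$, the code $\cM_e$ consists of all $\kappa\subseteq\Gamma$ such that, for every $j\geq0$, the function $\kappa[Y^j]$ is given by a polynomial of degree at most $je$.
\end{definition}

Since $\FF$ has characteristic $2$, the code $\cM_e$ is an $\FF_2$-vector space. It contains $\overline p$ for all $p\in P_e$, and $\cM_d\subseteq\cM_{d+1}$. The condition for $j=0$ shows that it contains no singleton. The conditions for $j\geq q$ are vacuous, so Gaussian elimination computes a parity-check matrix of $\cM_d$ in time polynomial in $q$.

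For $a\in\{1,X\}$ and $b\in P_{d+1}$, let $\theta_{a,b}$ be the permutation $(x,y)\mapsto(x,a(x)y+b(x))$ of $\Gamma$. It maps $\overline u$ to $\overline{au+b}$. It also maps members of $\cM_d$ to members of $\cM_{d+1}$, because
\[
\theta_{a,b}(\kappa)[Y^j]=\sum_{i=0}^j\binom ji a^i\,b^{j-i}\,\kappa[Y^i],
\]
and the $i$-th summand has degree at most $i+(j-i)(d+1)+id=j(d+1)$.

\begin{lemma}\label{lem:dichotomy}
Let $e\in\{d,d+1\}$ and let $\kappa\in\cM_e$ be light. Every $\alpha\in\Lambda$ satisfies exactly one of the following:
\begin{enumerate}
\item[(A)] $|\overline\alpha\cap\kappa|\leq\eta$;
\item[(B)] $|\overline\alpha\setminus\kappa|\leq\eta$ and $\alpha\in P_e$.
\end{enumerate}
At most $2|\kappa|/q$ elements of $\Lambda$ satisfy (B).
\end{lemma}
\begin{proof}
The alternatives exclude each other because $|\overline\alpha|=q-1>2\eta$. As $|\kappa|<D^2$, some non-zero $\Phi\in\FF[X,Y]$ of degree less than $D$ in each variable vanishes on $\kappa$. Fix such a $\Phi$, and let $\alpha\in\Lambda$.

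Let $\chi=Y-\alpha$ if $\alpha$ is a polynomial, and $\chi=XY-X\alpha$ otherwise. The zero set of $\chi$ in $\Gamma$ is $\overline\alpha$. Write $\Phi=\chi^t\Phi_1$ in $\FF[X,Y]$, where $\chi$ does not divide $\Phi_1$. Then $\Phi_1$ has degree less than $D$ in each variable and vanishes on $\kappa\setminus\overline\alpha$. Since $\chi$ is primitive and linear as a polynomial in $Y$ over $\FF[X]$, Gauss's lemma shows that $\Psi=\Phi_1(X,\alpha)$ is not zero. The exponents of $\Psi$ lie between $-D$ and $D(d+2)$, so it has at most $\eta$ roots in $\FF^*$.

Let $A=\{x\in\FF^*:(x,\alpha(x))\in\kappa\}$. As $\kappa\in\cM_e$, the function $\kappa[\Phi_1Y^j]$ is given by a polynomial $f_j$ of degree at most $D+(D+j)e\leq\eta+je$. Only points of $\overline\alpha$ contribute to it. Hence, for all $x\in\FF^*$,
\begin{equation}\label{eq:fj}
f_j(x)=\begin{cases}\Psi(x)\,\alpha(x)^j&\text{if }x\in A,\\0&\text{otherwise.}\end{cases}
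\end{equation}

\noindent\emph{Case 1: $f_0=0$.} Then $\Psi$ vanishes on $A$, and (A) holds.

\smallskip\noindent\emph{Case 2: $f_0\neq0$.} As $f_0$ vanishes on $\FF^*\setminus A$, we have $|\overline\alpha\setminus\kappa|\leq\eta$. Let $j=\eta+1$. By~\eqref{eq:fj}, the Laurent polynomial $f_j-f_0\alpha^j$ vanishes on $\FF^*$. Its exponents lie between $-j$ and $\eta+j(d+1)$, and $\eta+j(d+2)<q-1$ by~\eqref{eq:parameters}. So $f_j=f_0\alpha^j$ holds identically. If $\alpha$ involved $X^{-1}$, the right-hand side would have a term with exponent at most $\eta-j<0$. If $\alpha$ had degree at least $e+1$, the right-hand side would have degree at least $je+j>\eta+je$. Both are impossible, so $\alpha\in P_e$ and (B) holds.

\smallskip
It remains to count. If $t=0$, then $\Psi$ vanishes on $A$ and (A) holds. So every $\alpha$ satisfying (B) gives a factor $Y-\alpha$ of $\Phi$, and there are fewer than $D$ such $\alpha$. The graphs of any two of them share at most $d+1$ points. Each graph thus contains at least $q-1-\eta-D(d+1)\geq q-1-2\eta\geq q/2$ points of $\kappa$ that lie on none of the others.
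\end{proof}

For a light $\kappa\in\cM_{d+1}$ let $\dec(\kappa)=\{\alpha\in\Lambda:|\overline\alpha\setminus\kappa|\leq\eta\}$. By Lemma~\ref{lem:dichotomy}, this is a subset of $P_{d+1}$ of size at most $2|\kappa|/q$, and it is a subset of $P_d$ if $\kappa\in\cM_d$. In particular, $\dec(\emptyset)=\emptyset$ and $\dec(\overline p)=\{p\}$ for $p\in P_{d+1}$.

\begin{lemma}\label{lem:dec}\leavevmode
\begin{enumerate}
\item If $\kappa_1,\dots,\kappa_t\in\cM_{d+1}$ and $\sum_i|\kappa_i|\leq mq$, then $\dec(\sum_i\kappa_i)=\sum_i\dec(\kappa_i)$.
\item If $\kappa\in\cM_d$ is light, then $\dec(\theta_{a,b}(\kappa))=\{au+b:u\in\dec(\kappa)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement all partial sums are light, so it suffices to treat $t=2$. Let $\alpha\in\Lambda$. For each $\kappa\in\{\kappa_1,\kappa_2,\kappa_1+\kappa_2\}$, all but at most $\eta$ points $g\in\overline\alpha$ satisfy $g\in\kappa\iff\alpha\in\dec(\kappa)$. As $q-1>3\eta$, one point does so for all three sets, and the statement follows.

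In the second statement both sides are subsets of $P_{d+1}$. For $p\in P_{d+1}$ we have $\alpha=(p-b)/a\in\Lambda$ and $|\overline p\setminus\theta_{a,b}(\kappa)|=|\overline\alpha\setminus\kappa|$. So $p\in\dec(\theta_{a,b}(\kappa))$ if, and only if, $\alpha\in\dec(\kappa)$.
\end{proof}

\subsection{Compressing a Scheme}

\begin{lemma}\label{lem:compress}
Let a scheme of degree $d$ and an integer $C\geq1$ be given. Let $q$ and $\FF$ be as in Section~\ref{sec:decode} for $m=20C$. In time polynomial in $d$, $C$ and the size of the scheme, one can compute a system $\cS$ with axioms of width at most $6q^3$ such that the following holds for the expansion over $\FF$.
\begin{enumerate}
\item If the expansion has a refutation of width at most $4$ and size $s$, then $\cS$ has a refutation of width at most $6q^3$ and size at most $2Cq^4s$.
\item If $\cS$ has a refutation of width at most $Cq^3$, then the expansion has a refutation of width at most $40C$.
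\end{enumerate}
\end{lemma}

We replace each axiom $E_{\sigma,u}$ by one equation for each point of $\overline u$, and different $u$ share these equations. Each of them starts a long chain, along which membership in $\cM_d$ is tested again and again. A narrow equation cannot record a failure of every test, so some layer of the chain can be decoded.

\begin{proof}
Let $L=Cq^3+1$, and let $H\colon\FF_2^\Gamma\to\FF_2^{q^2}$ be a linear map with kernel $\cM_d$. A \emph{bundle} is a sum of $q^2$ fresh variables. We create
\begin{itemize}
\item a bundle $y_{\tau,g}$ for each variable type $\tau$ and each $g\in\Gamma$,
\item a bundle $z_{\sigma,l,g}$ for each equation type $\sigma$, each $l\in[L-1]$ and each $g\in\Gamma$, and
\item $q^2$ \emph{check variables} for each equation type $\sigma$ and each $l\in[L]$.
\end{itemize}
For $\kappa\subseteq\Gamma$ let $h_{\sigma,l}(\kappa)$ be the linear form in the check variables of $(\sigma,l)$ with the coefficient vector $H\kappa$. We use the abbreviations
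\[
z_{\sigma,0,g}=\sum_{(\tau,a,b)\text{ slot of }\sigma}y_{\tau,\theta_{a,b}(g)}\qquad\text{and}\qquad z_{\sigma,L,g}=0 .
\]
The system $\cS$ consists of the goal axiom $\sum_{g\in\overline{p_0}}y_{\tau_0,g}=1$ and, for every $\sigma$, the axioms
\[
A_{\sigma,l,g}\colon\qquad z_{\sigma,l-1,g}+z_{\sigma,l,g}+h_{\sigma,l}(\{g\})=0\qquad(l\in[L],\ g\in\Gamma).
\]
It can be computed in polynomial time, and its axioms have width at most $6q^3$.

\smallskip\noindent\emph{Verifying statement 1.}
Substitute $\sum_{g\in\overline p}y_{\tau,g}$ for each $Y_{\tau,p}$ in the given refutation. This preserves sums, turns the old goal axiom into the new one, and gives equations of width at most $4q^3$. Since $H\overline u=0$, the image of $E_{\sigma,u}$ is the sum of the $A_{\sigma,l,g}$ over $l\in[L]$ and $g\in\overline u$. Add these at most $Lq\leq2Cq^4$ axioms in order of increasing $l$. Each partial sum contains at most $4q$ bundles $y$, at most $q$ bundles $z$, and check variables of only one layer. Its width is therefore at most $6q^3$.

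\smallskip\noindent\emph{Verifying statement 2.}
For a family $\kappa=(\kappa_\sigma)_\sigma$ of subsets of $\Gamma$ and a bit $\epsilon$, let
\[
\beta_\tau(\kappa,\epsilon)=\sum_\sigma\ \sum_{(\tau,a,b)\text{ slot of }\sigma}\theta_{a,b}(\kappa_\sigma)\ +\ \begin{cases}\overline{p_0}&\text{if }\epsilon=1\text{ and }\tau=\tau_0,\\\emptyset&\text{otherwise.}\end{cases}
\]
This is linear in $(\kappa,\epsilon)$. Consider a node of a refutation of width at most $Cq^3$. Let $U$ be its trace and let $U_{\sigma,l}=\{g:A_{\sigma,l,g}\in U\}$. The right-hand side $\epsilon$ of its equation is $1$ if, and only if, $U$ contains the goal axiom. The left-hand side consists of
\begin{itemize}
\item the bundles $y_{\tau,g}$ with $g\in\beta_\tau((U_{\sigma,1})_\sigma,\epsilon)$,
\item the bundles $z_{\sigma,l,g}$ with $l\in[L-1]$ and $g\in U_{\sigma,l}+U_{\sigma,l+1}$, and
\item the forms $h_{\sigma,l}(U_{\sigma,l})$.
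\end{itemize}
There are at most $Cq$ bundles in total. As $L>Cq^3$, for each $\sigma$ there is an $l$ with $HU_{\sigma,l}=0$. Choose one and let $\kappa_\sigma=U_{\sigma,l}\in\cM_d$. By telescoping, $|\kappa_\sigma+U_{\sigma,1}|$ is at most the number of bundles $z$ of type $\sigma$ in the equation. Let $\beta_\tau=\beta_\tau(\kappa,\epsilon)$, which lies in $\cM_{d+1}$. Since each $\sigma$ has at most four slots,
\begin{equation}\label{eq:light}
\sum_\sigma|\kappa_\sigma+U_{\sigma,1}|\leq Cq\qquad\text{and}\qquad\sum_\tau|\beta_\tau|\leq4Cq .
\end{equation}
The \emph{shadow} of the node is the equation
\[
\sum_\tau\ \sum_{p\in\dec(\beta_\tau)}Y_{\tau,p}=\epsilon .
\]
By Lemma~\ref{lem:dichotomy}, it has width at most $8C$. We show by induction that every shadow is $40C$-derivable from the expansion.

At a leaf we have $|U|\leq1$. As $\cM_d$ contains no singleton, all $\kappa_\sigma$ are empty. So the shadow is $0=0$ or the goal axiom.

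At an inner node, mark the data of the two children by one and two primes. Let $\delta_\sigma=\kappa_\sigma+\kappa'_\sigma+\kappa''_\sigma\in\cM_d$. Since $U_{\sigma,1}+U'_{\sigma,1}+U''_{\sigma,1}=\emptyset$, we get $\sum_\sigma|\delta_\sigma|\leq3Cq$ from~\eqref{eq:light}. Linearity and $\epsilon=\epsilon'+\epsilon''$ give
\[
\beta_\tau=\beta'_\tau+\beta''_\tau+\sum_\sigma\ \sum_{(\tau,a,b)\text{ slot of }\sigma}\theta_{a,b}(\delta_\sigma).
\]
The sets on the right lie in $\cM_{d+1}$, and their sizes add up to at most $(4+4+12)Cq=mq$. By Lemma~\ref{lem:dec}, the shadow of the node is therefore the sum of the shadows of its children and of the axioms $E_{\sigma,u}$ with $u\in\dec(\delta_\sigma)$. These axioms exist because $\dec(\delta_\sigma)\subseteq P_d$, and there are at most $6C$ of them. The widths of the summands add up to at most $8C+8C+24C=40C$, so Observation~\ref{obs:sum} completes the induction.

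The equation at the root contains no bundles. There we have $\kappa_\sigma=U_{\sigma,1}$ for all $\sigma$, hence $\beta_\tau=\emptyset$ for all $\tau$, and the shadow is $0=1$.
\end{proof}

\subsection{Shortening the Axioms}

We use explicit expanders~\cite{GG} in the following form. There is a constant $r\geq2$ such that, given $w\geq1$, one can construct in time polynomial in $w$ a graph $Z$ of maximum degree less than $r$ with $w\leq|V(Z)|\leq rw$, in which at least $|A|/r$ edges leave each set $A$ of at most half of the vertices.

\begin{lemma}\label{lem:short}
Given $w$ and a system $\cS$ with axioms of width at most $w$, one can compute in time polynomial in $w$ and the size of $\cS$ a system $\cS'$ with axioms of width at most $r$ such that:
\begin{enumerate}
\item If $\cS$ has a refutation of width at most $w$ and size $s$, then $\cS'$ has one of width at most $r^2w$ and size at most $rws$.
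\item If $\cS'$ has a refutation of width at most $W$, then $\cS$ has one of width at most $(5r+2)W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each axiom $E$ take a copy of $Z$ with a fresh variable on every edge, and place the variables of $E$ on distinct vertices. Each vertex gives an axiom of $\cS'$. Its left-hand side is the sum of the incident edge variables and of the variable placed there, if any. Its right-hand side is that of $E$ at one fixed vertex and $0$ elsewhere. These axioms add up to $E$ and involve at most $r^2w$ variables in total. This proves the first statement.

For the second, consider a node with trace $U$. Let $U_E\subseteq V(Z)$ be the part of $U$ that belongs to $E$, and let $\mu_E=\min\{|U_E|,|V(Z)\setminus U_E|\}$. The variables of the edges leaving $U_E$ occur in the equation at the node, so $\sum_E\mu_E\leq rW$. Let $\widehat U$ be the set of all $E$ with $|U_E|>|V(Z)|/2$. The sum of $\widehat U$ has width at most $W+\sum_E\mu_E\leq(r+1)W$. We show by induction that it is $(5r+2)W$-derivable from $\cS$.

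At a leaf, $|\widehat U|\leq1$. At an inner node we have $U=U'+U''$. If $E\in\widehat U+\widehat U'+\widehat U''$, then the errors made in rounding $U_E$, $U_E'$ and $U_E''$ to $\emptyset$ or $V(Z)$ add up to $V(Z)$. Hence $\mu_E+\mu_E'+\mu_E''\geq w$. The widths of all such $E$ thus add up to at most $3rW$, and Observation~\ref{obs:sum} applies. At the root all $\mu_E$ are zero, so the sum of $\widehat U$ is $0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $C'=6r^2(5r+2)C$. Apply Lemma~\ref{lem:scheme} with the parameter $40C'$, then Lemma~\ref{lem:compress} with $C'$, and then Lemma~\ref{lem:short} with the width $6q^3$. Let $\cS$ be the result and let $w=6r^2q^3$. The running time and $w$ are polynomial in $|\Pi|$ and $C$. If $\Pi$ accepts in height $h$, the three lemmas give a refutation of width at most $w$ and size $(2C')^{O(h)}q^{O(1)}$. Conversely, a refutation of $\cS$ of width at most $Cw$ gives a refutation of the compressed system of width at most $(5r+2)Cw=C'q^3$. This gives a refutation of the expansion of width at most $40C'$, so $\Pi$ accepts.
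\end{proof}

\section{Upper Bounds}\label{sec:upper}

By~\cite[Theorem~1.1]{Dense}, $\HomInd(\CW_k)$ lies in $\EXP$ for every $k$. We improve this bound for cographs, and then treat chordal graphs and tree depth.

\begin{proposition}\label{prop:cographs}
$\HomInd(\CW_2)$ lies in $\PSPACE$.
\end{proposition}
\begin{proof}
In this proof all graphs are non-empty, and $\equiv$ stands for $\equiv_{\CW_2}$. For $A\subseteq V(G)$ let $N(A)$ be the set of vertices adjacent to all of $A$. Let $\mathcal T(G)$ be the set of pairs $(A',A)$ with $\emptyset\neq A'\subseteq A\subseteq V(G)$ and $N(A)\neq\emptyset$. For such a pair, both $G[A']$ and $G[N(A)]$ have fewer vertices than $G$. Let $F$ be the complete join of $F_1$ and $F_2$. Sorting homomorphisms by the image $A$ of $F_1$ and applying inclusion-exclusion gives
\begin{equation}\label{eq:join}
\hom(F,G)=\sum_{(A',A)\in\mathcal T(G)}(-1)^{|A\setminus A'|}\hom(F_1,G[A'])\,\hom(F_2,G[N(A)]).
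\end{equation}
For classes $\alpha,\beta$ of $\equiv$, let $c_G(\alpha,\beta)$ be the sum of the signs of the pairs with $G[A']\in\alpha$ and $G[N(A)]\in\beta$. We claim that $G\equiv H$ if, and only if, $|V(G)|=|V(H)|$ and $c_G=c_H$.

The condition is sufficient by~\eqref{eq:join}, since a connected cograph is a single vertex or a join of two cographs, and homomorphism counts multiply over components. For necessity, consider the functions $F\mapsto\hom(F,\alpha)$ for the different classes $\alpha$. They are distinct non-zero multiplicative functions on the semigroup of cographs under disjoint union. By Dedekind's lemma they are linearly independent. Hence so are the functions $(F_1,F_2)\mapsto\hom(F_1,\alpha)\hom(F_2,\beta)$, and~\eqref{eq:join} shows that the class of $G$ determines $c_G$.

The claim gives a recursive algorithm. After comparing the numbers of vertices, it runs through all pairs in $\mathcal T(G)$ and $\mathcal T(H)$. Each pair represents some $(\alpha,\beta)$. The algorithm computes $c_G(\alpha,\beta)$ and $c_H(\alpha,\beta)$ in an inner loop over all pairs, testing equivalence of the smaller graphs recursively. For inputs with at most $n$ vertices, the recursion has depth at most $n$, and each call stores a constant number of induced subgraphs and counters with $O(n)$ bits.
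\end{proof}

For chordal graphs we use an inductive construction in the manner of~\cite{Scheidt,SS}, with a clique as the only guard.

\begin{proposition}\label{prop:chordal}
Homomorphism indistinguishability over the chordal graphs lies in $\EXP$.
\end{proposition}
\begin{proof}
Let $G$ and $H$ have at most $n$ vertices. For $0\leq j\leq n$, let $\Omega_j$ be the disjoint union of the sets of ordered $j$-cliques of $G$ and of $H$. In particular, $|\Omega_0|=2$. A \emph{$j$-labelled} chordal graph is a chordal graph together with an ordered $j$-clique. It defines a vector in $\mathbb Q^{\Omega_j}$, which counts the homomorphisms with a given image of this clique. Let $\mathcal A_j$ be the span of these vectors.

Start from the fully labelled cliques and allow four operations: glueing two graphs along their labelled cliques, permuting the labels, removing the last label, and adding a labelled vertex adjacent to exactly the labelled vertices. These operations preserve chordality. By induction along a tree decomposition into cliques, they generate every labelled chordal graph of clique number at most $n$, using at most $n$ labels. All other graphs define the zero vector. On vectors, the fully labelled clique is the constant $1$, glueing is the pointwise product, and the other operations are linear maps with $0/1$ matrices. So $(\mathcal A_j)_j$ is the least family of unital subalgebras that is closed under these linear maps.

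A unital subalgebra of $\mathbb Q^{\Omega_j}$ consists of the functions that are constant on the blocks of a partition. Begin with the trivial partitions. Apply the linear maps to the indicator vectors of the blocks, split the blocks according to the resulting values, and repeat until nothing changes. This computes all $\mathcal A_j$ in time polynomial in $\sum_j|\Omega_j|\leq2^{O(n\log n)}$. The graphs are indistinguishable if, and only if, $\Omega_0$ is never split.
\end{proof}

\begin{proposition}\label{prop:depth}
Given $G$, $H$ and $k$, one can decide $G\equiv_{\TD_k}H$ in polynomial space.
\end{proposition}
\begin{proof}
Let the graphs have at most $n$ vertices. Homomorphism counts from graphs with at most $n$ vertices determine them up to isomorphism~\cite{Lovasz}, so we may assume $k\leq n$. By~\cite{Grohe20}, we have to test equivalence in counting logic of quantifier rank $k$, and the standard recursion does so. Two tuples of vertices are equivalent at rank $j$ if, and only if, they have the same atomic type and, when $j>0$, equally many one-vertex extensions in each equivalence class of rank $j-1$. As above, we represent a class by one of its members. The recursion has depth $k$, and each call uses polynomial space.
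\end{proof}

\section{Main Result}\label{sec:main}

All our lower bounds come from a single reduction.

\begin{lemma}\label{lem:reduction}
There are a constant $\varepsilon>0$ and a polynomial-time algorithm that maps a program $\Pi$ to graphs $G,H$ and a number $K$ in unary such that the following holds, where $n=\max\{|V(G)|,|V(H)|\}$.
\begin{enumerate}
\item If $\Pi$ accepts, then a thick tree of tree width at most $K$ distinguishes $G$ and $H$.
\item If $\Pi$ accepts in height $|\Pi|$, then a trivially perfect graph in $\TD_K$ distinguishes $G$ and $H$, and so does a graph of linear clique-width at most $3$.
\item If $\Pi$ rejects, then $G$ and $H$ are not distinguished by any graph that is chordal, has clique-width at most $|\Pi|$, or has tree width at most $n^\varepsilon K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=|\Pi|$. After adding unused states, we may assume that $N$ exceeds a suitable constant. Theorem~\ref{thm:gap} with $C=N^3$ gives $\cS$ and $w$. Let $K=N^2w$, and let $G,H$ be the graphs of Theorem~\ref{thm:guards}. They are computed in polynomial time, so $n\leq N^{c'}$ for a constant $c'$. Let $\varepsilon=1/(2c')$, so that $n^\varepsilon\leq\sqrt N$.

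The first statement holds since $K\geq4w+2$. In the situation of the second, the refutation has a size $s$ with $\log s\leq4cN\log N$, and so $K\geq2w(\log s+2)+1$. If $\Pi$ rejects, then $\cS$ has no refutation of width at most $Cw=NK$. Since $K\leq NK$ and $r(n^\varepsilon K+1)\leq NK$, the first part of Theorem~\ref{thm:guards} gives the third statement.
\end{proof}

\begin{theorem}\label{thm:main}
$\HomInd(\CW_k)$ is $\PSPACE$-complete for $k=2$ and $\EXP$-complete for every $k\geq3$. Homomorphism indistinguishability over the chordal graphs is $\EXP$-complete.

More generally, let $k$ be fixed and let $\cC$ be a class each of whose members is chordal or lies in $\CW_k$.
\begin{enumerate}
\item If $\cC$ contains all thick trees, then $\HomInd(\cC)$ is $\EXP$-hard.
\item If $\cC$ contains all trivially perfect graphs, or all graphs of linear clique-width at most $3$, then $\HomInd(\cC)$ is $\PSPACE$-hard.
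\end{enumerate}
\end{theorem}
\begin{proof}
Take a program from the corresponding problem in Lemma~\ref{lem:programs}, add unused states until $|\Pi|\geq k$, and apply Lemma~\ref{lem:reduction}. Then $G\equiv_\cC H$ if, and only if, $\Pi$ rejects. As $\EXP$ and $\PSPACE$ are closed under complement, the two numbered statements follow. Thick trees are chordal and lie in $\CW_3$, and trivially perfect graphs lie in $\CW_2$. The matching upper bounds are~\cite[Theorem~1.1]{Dense} and Propositions~\ref{prop:cographs} and~\ref{prop:chordal}.
\end{proof}

The remaining case $k=1$ only compares the numbers of vertices. By the time hierarchy theorem, for every $k\geq3$ there is a $\delta>0$ such that $\HomInd(\CW_k)$ cannot be decided in deterministic time $O(2^{n^\delta})$.

\begin{theorem}\label{thm:sparse}
There is an $\varepsilon>0$ such that the following holds for inputs $(G,H,k)$, with $k$ in unary or in binary and $n=\max\{|V(G)|,|V(H)|\}$.
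\begin{enumerate}
\item It is $\EXP$-hard to tell apart the case that the $k$-dimensional Weisfeiler-Leman algorithm separates $G$ and $H$ from the case that the $\lfloor n^\varepsilon k\rfloor$-dimensional algorithm does not.
\item It is $\PSPACE$-hard to tell apart the case $G\not\equiv_{\TD_k}H$ from the case that the $\lfloor n^\varepsilon k\rfloor$-dimensional Weisfeiler-Leman algorithm does not separate $G$ and $H$.
\item Deciding $G\equiv_{\TD_k}H$ is $\PSPACE$-complete. Equivalently, so is deciding whether $G$ and $H$ satisfy the same sentences of counting logic of quantifier rank at most $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements follow from Lemmas~\ref{lem:programs} and~\ref{lem:reduction} with $k=K$, together with the characterisation of the algorithm by tree width~\cite{DGR,Dvorak}. Graphs in $\TD_k$ have tree width less than $k$. So the third statement follows from the second, Proposition~\ref{prop:depth} and~\cite{Grohe20}.
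\end{proof}

\section{Final Remarks}\label{sec:final}

We have classified $\HomInd(\CW_k)$ for all $k$. From dimension three onwards, the dense Weisfeiler-Leman algorithm of~\cite{Dense} solves an $\EXP$-complete problem, whereas in dimension two polynomial space is enough. Guards explain both levels of hardness. On suitable targets, three colours can imitate a tree decomposition of polynomial width, and two colours can imitate an elimination forest of polynomial height.

The same reduction applies to further classes. Theorem~\ref{thm:main} gives $\EXP$-hardness for distance-hereditary graphs, and $\PSPACE$-hardness for interval graphs and for linear clique-width at most $k$ whenever $k\geq3$. Since path width lies between tree width and tree depth, Theorem~\ref{thm:sparse} gives $\PSPACE$-hardness for path width at most $k$, with $k$ in the input.

\subparagraph*{Further Research}
We made no attempt to optimise the polynomial blow-up of the reduction. It would be interesting to know whether $\HomInd(\CW_k)$ requires time $2^{\Omega(n)}$, and whether the factor $n^\varepsilon$ in Theorem~\ref{thm:sparse} can be raised to $n^{1-\varepsilon}$. Moreover, our cographs have unbounded depth. Bounding the number of nested joins would be a dense counterpart of bounding the guard depth in~\cite{Scheidt}, and one may ask whether the resulting problems are complete for levels of the counting hierarchy.

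\end{document}
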